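\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rmrk}[theorem]{Remark}
\newenvironment{remark}{\begin{rmrk}\em}{\end{rmrk}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\qed}{\hfill{\small Q.E.D.}\par\medskip}
\newcommand{\proof}{\noindent\textsc{Proof.} }
\newcommand{\proofof}[1]{\noindent\textsc{Proof of #1.} }

\begin{document}

\title{\textbf{Heggie's law for binary stars\\ in the Newtonian three-body problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heggie's law says that encounters with single stars make hard binaries harder
and soft binaries softer, on average. Its known derivations use approximations,
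statistical hypotheses on chaotic scattering, or numerical experiments. In this
paper we prove it for the exact spatial three-body problem with equal masses. In
a Maxwellian field of temperature $\theta$, a binary with thermally distributed
eccentricity softens whenever its binding energy is at most $\theta/2$. Once its
binding energy exceeds a fixed multiple of $\theta$, it hardens at a rate that
stays between two positive constants. The second statement also holds for any
binary of two unequal stars, whatever the mass of the field stars. Exchanges and
resonant encounters of arbitrary duration are included. Finally, in the
associated kinetic model, we show that a very hard binary survives forever with
high probability and that its binding energy grows linearly in time.
\end{abstract}

\bigskip
\textbf{Tight binary stars are the energy source of a dense star cluster. They
shrink as they meet other stars and send those stars away faster than they came,
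while wide binaries are gradually pulled apart. This rule has been basic to
stellar dynamics for half a century. It concerns an average over all solutions
of the three-body problem, including chaotic ones that nobody can describe, and
so it has remained without a proof. Here we show that the chaotic solutions need
not be described. The symmetries of Newton's equations determine the sign of the
average for wide binaries. For tight binaries, conservation laws and the
existence of a single special orbit determine both its sign and its order of
magnitude.}

\section{Introduction}

Consider a binary star of binding energy $x>0$ in a gas of single stars with
number density $n$ and temperature $\theta$, the latter measured in units of
energy. A passing star may change $x$, replace one of the two components, or
dissolve the pair. The binary is called \emph{soft} if $x$ is small compared to
$\theta$ and \emph{hard} if it is large. \emph{Heggie's law} \cite{he}, found
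also by Hills \cite{hi} and anticipated by Gurevich and Levin \cite{gl},
consists of two assertions on the mean rate of change $\mathcal{R}(x)$ of the
binding energy:
\begin{enumerate}
\item Soft binaries become softer: $\mathcal{R}(x)<0$.
\item Hard binaries become harder, at a rate of order $n\theta^{-1/2}$ however
large $x$ is.
\end{enumerate}
For stars of mass $m$ and velocity dispersion $\sigma$, the second rate is the
familiar $nG^2m^3/\sigma$. We refer to \cite{he2} for the history of the subject.

There is ample evidence for the law. Heggie \cite{he} derived it by combining
impulsive and adiabatic approximations with detailed balance and a statistical
treatment of resonant encounters, in which the three stars stay together for a
long time. The rates have been measured in scattering experiments \cite{hi,hh},
and the limit of fast, light field particles has been computed perturbatively
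\cite{go}. The statistical theories of the three-body problem \cite{mo,sl,gp,ko}
predict the outcome of resonant encounters, under an assumption of ergodicity or
of loss of memory. To our knowledge, neither assertion has been deduced from
Newton's equations.

The difficulty is that very little is known about chaotic three-body scattering.
For instance, it is true that a slow intruder has little energy to give, so that
it can hardly soften a hard binary. But this does not show that a fixed
proportion of arbitrarily slow intruders extract a fixed proportion of $x$. Nor
does it bound the mean from above, since a passage near triple collision can
release any amount of energy. For soft binaries, on the other hand, most
encounters produce small changes of either sign, and the mean results from a
cancellation.

Our main result, stated in Section \ref{sec-setup}, establishes both assertions
in the classical case of equal masses, the first one in the explicit range
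$x\le\theta/2$. It also gives the second assertion whenever the two components
of the binary have different masses. In Section \ref{sec-one} we bound the
energy exchanged in an arbitrary encounter in terms of its angular momentum. In
Section \ref{sec-soft} we pair each encounter with its time reverse, rescaled to
have the same initial binding energy, and find that for a soft binary every pair
has a net softening effect. In Section \ref{sec-hard} we reduce the hardening
law to the existence of one orbit that arrives with zero speed and leaves with
positive speed. For unequal components such an orbit was constructed by Guardia,
Mart\'in, Paradela and Seara \cite{gmps}. Their theorem excludes equal masses,
which we treat in the appendix. Section \ref{sec-disc} deals with the evolution
of a binary over many encounters and lists what our results leave open.

\section{Setup and main theorem}
\label{sec-setup}

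We take three point masses $m_1,m_2,m_3$ at $q_1,q_2,q_3\in\R^3$, with the center
of mass at rest at the origin, and we set $G=1$. The letters $c,C$ denote
positive constants that may depend on the masses and may change from line to
line.

In \emph{channel} $k$ we regard body $k$ as single and the other two, $i$ and
$j$, as a pair. The Jacobi coordinates of the channel are
\[
  r:=q_j-q_i,\qquad R:=q_k-\frac{m_iq_i+m_jq_j}{m_i+m_j},\qquad s:=|R|.
\]
Their momenta are $p=\mu\dot r$ and $P=M\dot R$, where $\mu$ and $M$ are the
reduced masses. With $\alpha:=m_im_j$ and $\gamma:=m_k(m_i+m_j)$, the total
energy is
\begin{equation}\label{ham}
  H=h+E+W,\qquad h:=\frac{|p|^2}{2\mu}-\frac{\alpha}{|r|},\qquad
  E:=\frac{|P|^2}{2M}-\frac{\gamma}{s}.
\end{equation}
The expansion of the coupling $W(r,R)$ starts with the quadrupole term. Thus, for
$s\ge2|r|$,
\begin{equation}\label{quad}
  |W|\le C|r|^2s^{-3},\qquad |\nabla_rW|\le C|r|s^{-3},\qquad
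  |\nabla_RW|\le C|r|^2s^{-4}.
\end{equation}
The total angular momentum is $J=\ell+L$, where $\ell:=r\times p$ and
$L:=R\times P$. We have
\begin{equation}\label{el}
  \dot E=-\nabla_RW\cdot\dot R,\qquad \dot L=-R\times\nabla_RW.
\end{equation}
If $h=-x<0$, then $|r|\le\alpha/x$ and $|\ell|\le\Lambda(x):=\alpha\sqrt{\mu/2x}$.

The future of a solution is \emph{hyperbolic-elliptic} in channel $k$ if $r$ is
bounded, $s\to\infty$ and $\dot R$ has a non-zero limit as $t\to+\infty$. It is
\emph{parabolic-elliptic} if the same holds with $\dot R\to0$. In both cases $E$
and $h$ converge. The limit of $h$ is negative, because $r$ is bounded and
$\frac{d^2}{dt^2}\mu|r|^2/2=2h+\alpha/|r|+o(1)$. We denote the limits by $E^+$
and $-x^+$. The future is \emph{hyperbolic} if all three mutual distances grow
linearly, in which case $H>0$ and we set $x^+:=0$. The same terms are used for
the past, with superscript $-$.

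We will use the following classical facts.
\begin{itemize}
\item[(F1)] Solutions can be continued through binary collisions, and the
continued solutions depend continuously on their initial data \cite{ks}. We
always use this continuation. The initial data leading to a collision form a null
set \cite{sa}.
\item[(F2)] Almost every solution with hyperbolic-elliptic past has a
hyperbolic-elliptic or a hyperbolic future. Indeed, the classes of Chazy's
classification that involve parabolic motion are null sets, and so is the set of
solutions that have a hyperbolic-elliptic past and a bounded or oscillatory
future; see \cite{al} or \cite[Ch.~2]{akn}.
\item[(F3)] A solution with $H=0$ that exists for all $t\ge0$ either has a
hyperbolic-elliptic future or is totally parabolic. In the latter case its shape
tends to a central configuration \cite{ch,akn}.
\end{itemize}
We call \emph{encounter} an orbit whose past is hyperbolic-elliptic and whose
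future is hyperbolic-elliptic or hyperbolic.

We start with an elementary estimate on the motion of a distant third body.

\begin{lemma}\label{lem-pass}
There is $s_0$ with the following property. Suppose that on a time interval,
possibly unbounded,
\begin{equation}\label{far}
  s\ge s_0,\qquad h\le-\frac14,\qquad E\ge-\frac{\gamma}{10\,s}.
\end{equation}
Then $d^2(s^2)/d\tau^2\ge1/2$, where $\tau$ is the arclength of the curve $R(t)$.
Moreover, if $d$ is the infimum of $s$ on the interval, the oscillations of $E$
and $h$ are at most $Cd^{-3}$, and those of $L$ and $\ell$ are at most
$Cd^{-3/2}$.
\end{lemma}

\proof We have $|r|\le4\alpha$. For $s_0$ large, (\ref{quad}) gives
$M|\ddot R|\le5\gamma/4s^2$, while $M|\dot R|^2=2(E+\gamma/s)\ge9\gamma/5s$. So
the curvature of the curve is at most $3/4s$, and
\[
  \frac{d^2(s^2)}{d\tau^2}=2+2R\cdot\frac{d^2R}{d\tau^2}\ge\frac12 .
\]
It follows that $s^2\ge d^2+(\tau-\tau_0)^2/4$ for some $\tau_0$. By
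(\ref{quad}), (\ref{el}) and $dt\le Cs^{1/2}d\tau$, we have
$|dE|\le Cs^{-4}d\tau$ and $|dL|\le Cs^{-5/2}d\tau$. Integrating gives the bounds
for $E$ and $L$. The other two follow from $h=H-E-W$ and $\ell=J-L$.
\qed

\begin{corollary}\label{cor-esc}
There are $s_1,C_1$ such that, if at some time $s>s_1$, $R\cdot P>0$, $h<-1/2$
and $E>C_1s^{-3}$, then $s$ increases from that time on and the future is
hyperbolic-elliptic. Consequently, having a hyperbolic-elliptic future in a given
channel is an open condition, and $x^+$ is continuous where it holds.
\end{corollary}

\proof As long as (\ref{far}) holds, $s$ increases by convexity, and the lemma
keeps $E$ above a positive constant and $h$ below $-1/3$. So (\ref{far}) holds
forever, which proves the first statement. After the rescaling (\ref{scale})
below, any solution with hyperbolic-elliptic future satisfies the four strict
inequalities at all late times. The second statement then follows from (F1) and
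the oscillation bound for $h$.
\qed

Orbits with hyperbolic-elliptic past leave every compact set as $t\to-\infty$.
The Liouville measure on their union therefore factors as $\Phi\otimes dt$, where
$\Phi$ is a measure on orbits. If a transversal hypersurface meets each orbit of
a family exactly once, the $\Phi$-measure of the family is the Liouville flux
through the intersection points. By (F2), $\Phi$ is carried by encounters. The
next proposition shows that it is the measure used in kinetic theory.

\begin{proposition}\label{prop-flux}
On the encounters that start in a given channel, the image of $\Phi$ under the
limits $(x^-,E^-,\ell^-,L^-)$ is
\begin{equation}\label{flux}
  \left((2\pi)^2\,|\Lambda'(x)|\,dx\;1_{\{|\ell|<\Lambda(x)\}}
  \frac{d^3\ell}{|\ell|}\right)\otimes
  \left(2\pi\,dE\,\frac{d^3L}{|L|}\right),\qquad x,E>0.
\end{equation}
\end{proposition}

\proof Let $\Sigma_\sigma:=\{s=\sigma,\ R\cdot P<0\}$ and $\omega:=R/s$. Since $W$
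does not depend on the momenta, the flux through $\Sigma_\sigma$ is exactly
\begin{equation}\label{flux-sigma}
  d^3r\,d^3p\;dE\,d^2\omega\,d^2L,\qquad L\perp\omega .
\end{equation}
In Delaunay variables, the image of $d^3r\,d^3p$ under $(-h,\ell)$ is the first
factor of (\ref{flux}). The image of $dE\,d^2\omega\,d^2L$ is the second factor,
restricted to $|L|^2<2M\sigma^2(E+\gamma/\sigma)$.

Fix a compact set of values $(x,E,\ell,L)$ with $x,E>0$, and let $\sigma$ be
large. Apply Lemma \ref{lem-pass} and Corollary \ref{cor-esc}, rescaled and in
reversed time. A point of $\Sigma_\sigma$ where $(-h,E,\ell,L)$ lies in the
compact set is then the first point on $\Sigma_\sigma$ of an orbit with
hyperbolic-elliptic past, and these values differ from their limits by
$O(\sigma^{-3/2})$. Conversely, an orbit whose limits lie in the compact set
reaches $\Sigma_\sigma$, with the same error. For otherwise $s$ would have a
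minimum, not smaller than $\sigma$, at which $|L|=s|P|\ge c\sigma$. We conclude
by integrating a continuous function of compact support and letting
$\sigma\to\infty$.
\qed

The first factor of (\ref{flux}) is the Liouville measure of the binary. For
fixed $x$ it gives the isotropic distribution with \emph{thermal} eccentricity
law $2e\,de$. Its marginal in $x$ is the density of states $g(x)\,dx$, which is a
multiple of $x^{-5/2}dx$. The second factor is the usual flux
$|\dot R|\,d^2b\,d^3P$ of intruders with impact vector $b$.

Newton's equations are invariant under the rescalings
\begin{equation}\label{scale}
  (q,\dot q,t)\mapsto(\xi^{-1}q,\ \xi^{1/2}\dot q,\ \xi^{-3/2}t),\qquad \xi>0 .
\end{equation}
These multiply energies by $\xi$, angular momenta by $\xi^{-1/2}$, the Liouville
measure by $\xi^{-3}$, and hence $\Phi$ by $\xi^{-3/2}$. They preserve the ratios
\[
  \eps:=\frac{E^-}{x^-},\qquad \rho:=\frac{x^+}{x^-}.
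\]
We say that an encounter is \emph{normalized} if $x^-=1$. Every encounter is
determined by $x^-$ and its normalized copy. By homogeneity, on the encounters
that start in channel 3,
\begin{equation}\label{nu}
  \Phi=(2\pi M)^{3/2}\,g(x)\,dx\otimes\nu
\end{equation}
for a $\sigma$-finite measure $\nu$ on the normalized ones.

Now take a binary with masses $m_1,m_2$ and binding energy $x$, whose other
elements are distributed as above. Let the field stars have mass $m_3$ and density
$n$. If they and the center of mass of the binary are Maxwellian at temperature
$\theta$, the relative momentum has density $(2\pi M\theta)^{-3/2}e^{-E/\theta}$.
Writing $z:=x/\theta$, encounters therefore occur at the rate
$n\theta^{-3/2}e^{-z\eps}d\nu$, and each of them replaces $x$ by $\rho x$. Thus
\begin{equation}\label{rate}
  \mathcal{R}(x)=\frac{n}{\sqrt\theta}\,\A(z),\qquad
  \A(z):=z\int(\rho-1)\,e^{-z\eps}\,d\nu .
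\end{equation}
As is customary, after an exchange we follow the new binary. No cutoff is imposed
on the impact parameter or on the duration of the encounter.

\begin{theorem}\label{thm}
For all masses and all $z>0$, the integral in (\ref{rate}) converges absolutely.
Moreover:
\begin{itemize}
\item[(i)] If $m_1=m_2=m_3$, then $\A(z)<0$ for $0<z\le1/2$. For arbitrary
masses, the integral is non-positive in this range once exchanges between stars
of different masses are left out.
\item[(ii)] If $m_1=m_2=m_3$, or if $m_1\ne m_2$ and $m_3$ is arbitrary, there
are $z_0,c,C>0$ such that
\[
  c\le\A(z)\le C\qquad\text{for all }z\ge z_0 .
\]
\end{itemize}
\end{theorem}

The proof occupies the next three sections.

\section{The energy exchanged in one encounter}
\label{sec-one}

The following bound holds for every encounter, however long or complicated.

\begin{proposition}\label{prop-one}
For a normalized encounter, starting in any channel, put
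$u:=\sqrt{1+\eps}/|J|$. Then
\begin{equation}\label{one}
  |\rho-1|\le C\min\{u^2,u^3\}\qquad\text{and}\qquad 1-\rho<\eps .
\end{equation}
\end{proposition}

\proof The total energy is $H=\eps-1$. If $\rho>0$, then
$0<E^+=\eps-1+\rho$. If $\rho=0$, then $H>0$. This proves the second inequality.

Suppose next that $u\le u_0$, where $u_0$ is small. Let $(-\infty,T)$ be the
maximal interval on which $-2<h<-1/2$ and $s>s_0$. We may assume that $s_0$ is so
large that $|W|\le1$ and $\gamma/s\le1$ there. On this interval $\ell$ is
bounded, so $|L|\ge|J|/2$. Also $|P|^2\le2M(\eps+3)$ by (\ref{ham}). Hence
\[
  s\ge\frac{|L|}{|P|}\ge\frac cu,\qquad E\ge-\frac\gamma s\ge-Cu .
\]
By Lemma \ref{lem-pass}, $E$ oscillates by at most $Cu^3$ on every subinterval
where it is positive. There are two cases.
\begin{itemize}
\item $E$ never vanishes. Then $|E-\eps|\le Cu^3$ throughout.
\item $E$ vanishes somewhere, so the intruder may be captured for a while. Then
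every maximal subinterval on which $E>0$ has an endpoint where $E=0$. Therefore
$\eps\le Cu^3$, and $E\le Cu^3$ throughout, no matter how many times the intruder
returns.
\end{itemize}
In both cases $h=-1+O(u)$. Together with $s\ge c/u$, this shows that $T=+\infty$
if $u_0$ is small. So $r$ stays bounded and the encounter ends in the channel in
which it started. Since $E^+>0$, both cases give
$|\rho-1|=|E^+-\eps|\le Cu^3$. We fix $u_0$ so that this bound is at most $1/2$
in all three channels.

It remains to prove that $\rho\le Cu^2$ when $u>u_0$, and we may assume that
$\rho>3$. Reverse time and normalize. We obtain an encounter with parameters
\begin{equation}\label{rev}
  \eps'=1+\frac{\eps-1}{\rho},\qquad \rho'=\frac1\rho,\qquad
  |J'|=\sqrt\rho\,|J| .
\end{equation}
Since $|\rho'-1|>1/2$, the first part of the proof gives
$\sqrt{1+\eps'}/|J'|>u_0$. As $\eps'\le1+\eps$, it follows that
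$\rho\le2u^2/u_0^2$.
\qed

The point of (\ref{one}) is that $J$ is conserved, so its distribution can be
read off from the initial state.

\begin{corollary}\label{cor-int}
For all $z>0$,
\begin{equation}\label{int}
  \int|\rho-1|\,e^{-z\eps}\,d\nu\le C\int_0^\infty(1+\eps)^{3/2}e^{-z\eps}\,d\eps .
\end{equation}
The same holds when both integrals are restricted to a range of $\eps$.
Furthermore,
\begin{equation}\label{neg}
  \lim_{z\to\infty}z\int(1-\rho)_+\,e^{-z\eps}\,d\nu=0 .
\end{equation}
\end{corollary}

\proof By Proposition \ref{prop-flux}, the image of $\nu$ under
$(\eps,\ell^-,L^-)$ has a density proportional to
$1_{\{|\ell|<\Lambda(1)\}}/(|\ell||L|)$. So its image under $(\eps,J)$ has a
density proportional to
\[
  \int_{|\ell|<\Lambda(1)}\frac{d^3\ell}{|\ell|\,|J-\ell|}\le\frac{C}{1+|J|}.
\]
Now (\ref{int}) follows from (\ref{one}) and the estimate
\[
  \int_{\R^3}\min\left\{\frac{b^2}{|J|^2},\frac{b^3}{|J|^3}\right\}
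  \frac{d^3J}{1+|J|}\le Cb^3,\qquad b\ge1 .
\]
For (\ref{neg}), use both inequalities in (\ref{one}), substitute $\eps=t/z$, and
apply dominated convergence.
\qed

\section{Soft binaries and time reversal}
\label{sec-soft}

Time reversal gives the detailed balance relation of \cite{he}, which compares
transitions from $x$ to $x'$ with transitions from $x'$ to $x$. By combining it
with (\ref{scale}) we can instead compare two transitions out of the same $x$.
The device is analogous to the Zakharov transformation of wave turbulence
\cite{zlf}.

Let $\mathcal{L}$ be the set of encounters that start in channel 3 and end with a
binary and a single star of mass $m_3$. For equal masses,
$\mathcal{L}=\{\rho>0\}$.

\begin{lemma}\label{lem-sym}
For every measurable $f\ge0$,
\[
  \int_{\mathcal{L}}f(\eps,\rho)\,d\nu=
  \int_{\mathcal{L}}\rho^{3/2}f\Big(1+\frac{\eps-1}{\rho},\frac1\rho\Big)\,d\nu .
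\]
\end{lemma}

\proof Given an encounter of $\mathcal{L}$ that ends in channel $k$, reverse time
and, if $k\ne3$, swap the labels $k$ and $3$. Since $m_k=m_3$, this defines an
involution of $\mathcal{L}$ that preserves $\Phi$. It sends $(x^-,\eps,\rho)$ to
$(\rho x^-,\eps',\rho')$, in the notation of (\ref{rev}). By (\ref{nu}), for any
continuous $\phi\ge0$ of compact support in $(0,\infty)$,
\[
  \int_{\mathcal{L}}\int\phi(x)f(\eps,\rho)\,x^{-5/2}dx\,d\nu=
  \int_{\mathcal{L}}\int\phi(\rho x)f(\eps',\rho')\,x^{-5/2}dx\,d\nu .
\]
It remains to take $\rho x$ as the variable on the right.
\qed

Let $\psi_\kappa(\rho):=(\rho^\kappa-1)/\kappa$ for $\kappa>0$, and
$\psi_0(\rho):=\log\rho$.

\begin{proposition}\label{prop-soft}
For arbitrary masses, $0\le\kappa\le1$ and $0<z\le3/2-\kappa$,
\[
  \int_{\mathcal{L}}\psi_\kappa(\rho)\,e^{-z\eps}\,d\nu\le0 .
\]
The inequality is strict if $\nu(\mathcal{L}\cap\{\rho>1\})>0$.
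\end{proposition}

\proof The positive part of the integrand is integrable by (\ref{int}), because
$\psi_\kappa(\rho)\le\rho-1$. We apply Lemma \ref{lem-sym} to the negative part.
Since $\psi_\kappa(1/\rho)=-\rho^{-\kappa}\psi_\kappa(\rho)$ and
$\eps'-\eps=(1-\eps)(1-1/\rho)$, the integral equals
\begin{equation}\label{pair}
  \int_{\mathcal{L}\cap\{\rho>1\}}\psi_\kappa(\rho)\,e^{-z\eps}
  \left[1-\rho^{3/2-\kappa}\,e^{-z(1-\eps)(1-1/\rho)}\right]d\nu .
\end{equation}
For $\rho>1$ and $\eps>0$ we have $(1-\eps)(1-1/\rho)<\log\rho$. So the bracket is
smaller than $1-\rho^{3/2-\kappa-z}$, which is not positive.
\qed

\begin{remark}
Theorem \ref{thm} only needs $\kappa=1$. The case $\kappa=0$ says that $\log x$
drifts downward for all $x\le3\theta/2$, even if the encounters that dissolve the
binary are ignored. The value $3\theta/2$ is the mean kinetic energy of a field
star, which is a conventional boundary between soft and hard binaries.
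\end{remark}

\section{Hard binaries and nearly parabolic encounters}
\label{sec-hard}

For large $z$, the weight $e^{-z\eps}$ selects the thin layer $\eps\lesssim1/z$.
We have to show that a fixed share of this layer hardens the binary by a fixed
factor. We deduce this from the following property of the masses.
\begin{itemize}
\item[(P)] There is a solution whose past is parabolic-elliptic in channel 3, with
$\liminf_{t\to-\infty}|\ell|>0$, and whose future is hyperbolic-elliptic.
\end{itemize}
Guardia, Mart\'in, Paradela and Seara \cite[Thm.~1.3 and the comments after it]{gmps}
prove that, if $m_1\ne m_2$, the planar problem has solutions with any
combination of bounded, oscillatory, parabolic-elliptic and hyperbolic-elliptic
past and future, along which bodies 1 and 2 form a nearly circular binary. So (P)
holds when $m_1\ne m_2$. In the appendix we prove (P) for three equal masses.

\begin{proposition}\label{prop-hard}
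If (P) holds, there are $\rho_0>1$ and $c>0$ such that, for all small $\delta>0$,
\[
  \nu(\eps\le\delta,\ \rho\ge\rho_0)\ge c\,\delta .
\]
\end{proposition}

\proof Let $\Gamma$ be the time reverse of the solution in (P), rescaled so that
$H=-1$. It has $E^+=0$, $x^+=1$ and $x^-=1+E^->1$.

We first describe $\Gamma$ at late times. Since $L=J-\ell$ is bounded,
$M\ddot s=-\gamma s^{-2}+O(s^{-3})$. So $s$ is eventually concave and, being
unbounded, increasing. Integrating from infinity gives
$M\dot s^2/2=\gamma/s+O(s^{-2})$. Hence $E=O(s^{-2})$, (\ref{far}) holds
eventually, and $\int^\infty s^{-3}dt<\infty$. By (\ref{quad}), the osculating
Kepler ellipse of the pair converges. Its limit is non-degenerate, because $\ell$
stays away from zero.

Near this ellipse we choose smooth coordinates $(a,\lambda)$ for $(r,p)$, with $a$
in a ball of $\R^5$ and $\lambda\in\R/2\pi\Z$, in which the Kepler flow is
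$\dot a=0$, $\dot\lambda=\Omega(h)$. Put $y:=(a,\lambda,\omega,L)$. For large
$\sigma$, the pair $(E,y)$ parametrizes the section $\{s=\sigma,\ R\cdot P>0\}$
near the point $(E_0,y_0)$ where $\Gamma$ last crosses it.

Call a solution that starts on this section near $(E_0,y_0)$ \emph{admissible}
for as long as $E\ge-\gamma/10s$. While it is admissible,
$\dot s\ge cs^{-1/2}$ and $a$, $L$ change by $O(\sigma^{-3/2})$. So it stays in the
chart, and we can use $s$ as the independent variable. If it is admissible
forever, Lemma \ref{lem-pass} gives
\begin{equation}\label{tail}
  |E(s)-E^+|\le Cs^{-3}<\frac{\gamma}{10\,s}.
\end{equation}
The following estimate is proved below.

\begin{lemma}\label{lem-lip}
Let $\sigma$ be large enough. Take two solutions that start near $(E_0,y_0)$, and
let $\Delta$ denote their difference at equal values of $s$. For as long as both
are admissible,
\[
  |\Delta E(s)-\Delta E(\sigma)|\le\frac14\big(|\Delta E(\sigma)|+|\Delta y(\sigma)|\big).
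\]
\end{lemma}

Fix such a $\sigma$, and fix $b\in(0,1/2)$ such that $x^->1+3b$ on $\Gamma$. By
Corollary \ref{cor-esc} there is $\eta>0$ such that every point of the box
$|E-E_0|\le\eta$, $|y-y_0|\le\eta$ has a hyperbolic-elliptic past, with
$x^-\ge1+3b$ and $|H+1|\le b/2$.

Fix $y$ in the box. Let $\mathcal{G}$ be the set of $E\in[E_0-\eta,E_0+\eta]$ for
which the solution through $(E,y)$ is admissible forever and has $E^+>0$. Write
$e(E)$ for this value of $E^+$. Comparing with $\Gamma$, by means of Lemma
\ref{lem-lip} and (\ref{tail}), we find
\begin{equation}\label{ends}
  E_0+\eta\in\mathcal{G},\qquad e(E_0+\eta)\ge\eta/2,\qquad
  E_0-\eta\notin\mathcal{G}.
\end{equation}
Next, let $E\in\mathcal{G}$, and let $E'\in[E_0-\eta,E]$ satisfy
$E-E'\le e(E)/2$. For as long as the solution through $(E',y)$ is admissible, the
same two estimates bound its outer energy from below by $\frac38e(E)-Cs^{-3}$. So
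it never ceases to be admissible, and $E'\in\mathcal{G}$.

Let $E_*$ be the supremum of $[E_0-\eta,E_0+\eta]\setminus\mathcal{G}$. The last
observation shows that
\[
  0<e(E)\le2(E-E_*)\qquad\text{for all }E\in\mathcal{G}\text{ with }E\ge E_* .
\]
In particular $E_0+\eta-E_*\ge\eta/4$, by (\ref{ends}). So for $\delta\le\eta/2$
there is an interval of values of $E$, of length $\delta/2$, on which
$0<E^+\le\delta$.

We now integrate over $y$. By (\ref{flux-sigma}), these points carry a flux of at
least $c\delta$. They lie on distinct orbits, since each is the last point of its
orbit on the section. Reversing time again, for $\delta\le b/2$ we obtain a set of
encounters that start in channel 3, has $\Phi$-measure at least $c\delta$, and
satisfies
\[
  E^-\le\delta,\qquad 1-b\le x^-\le1+b,\qquad x^+\ge1+3b .
\]
The proposition follows from (\ref{nu}), with $\rho_0=(1+3b)/(1+b)$.
\qed

Lemma \ref{lem-lip} is related to the regularity of the manifold of parabolic
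orbits \cite{mg73,ro}. We need an estimate that is uniform on the hyperbolic side
of that manifold, so we give a direct proof.

\medskip
\proofof{Lemma \ref{lem-lip}} The radial speed is
\[
  v=\left(\frac2M\Big(E+\frac\gamma s\Big)-\frac{|L|^2}{M^2s^2}\right)^{1/2},
\]
and the equations of motion take the form
\begin{gather*}
  \frac{da}{ds}=\frac{F_1}{s^3v},\qquad
  \frac{d\lambda}{ds}=\frac{\Omega(h)}{v}+\frac{F_2}{s^3v},\qquad
  \frac{d\omega}{ds}=\frac{L\times\omega}{Ms^2v},\\
  \frac{dL}{ds}=\frac{F_3}{s^3v},\qquad
  \frac{dE}{ds}=\frac{F_4}{s^4}\cdot\Big(\omega+\frac{L\times\omega}{Msv}\Big).
\end{gather*}
Here $F_1,\dots,F_4$ and $s^3W$ are smooth functions of $(a,\lambda,\omega,1/s)$,
bounded together with their derivatives. Lift $\lambda$ to $\R$ and define
\[
  N:=|\Delta H|+|\Delta E|+s^{-3/2}|\Delta L|
  +s^{-11/4}\big(|\Delta a|+|\Delta\lambda|+|\Delta\omega|\big).
\]
In the rest of the proof, the constants do not depend on $\sigma$. In the
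admissible region $1/v\le Cs^{1/2}$, and
\[
  |\Delta(1/v)|\le Cs^{3/2}|\Delta E|+Cs^{-1/2}|\Delta L|\le Cs^{3/2}N .
\]
Also $|\Delta F_i|\le Cs^{11/4}N$ and $|\Delta W|\le Cs^{-1/4}N$. From
$h=H-E-W$ we get $|\Delta\Omega(h)|\le CN$. Subtracting the equations of the two
solutions, we obtain
\begin{gather*}
  \Big|\frac{d\Delta E}{ds}\Big|\le Cs^{-5/4}N,\qquad
  \Big|\frac{d\Delta a}{ds}\Big|+\Big|\frac{d\Delta L}{ds}\Big|\le Cs^{1/4}N,\\
  \Big|\frac{d\Delta\lambda}{ds}\Big|+\Big|\frac{d\Delta\omega}{ds}\Big|\le Cs^{3/2}N .
\end{gather*}
The weights in $N$ are non-increasing, so $dN/ds\le Cs^{-5/4}N$ almost everywhere.
By Gronwall's inequality, $N(s)\le CN(\sigma)$, and therefore
\[
  |\Delta E(s)-\Delta E(\sigma)|\le C\sigma^{-1/4}N(\sigma).
\]
Since $N(\sigma)\le C(|\Delta E(\sigma)|+|\Delta y(\sigma)|)$, the lemma follows.
\qed

\proofof{Theorem \ref{thm}} Absolute convergence is (\ref{int}), which also gives
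$\A(z)\le C$ for $z\ge1$. For the masses in (ii), property (P) holds. By
Proposition \ref{prop-hard} with $\delta=1/z$, for $z$ large,
\[
  z\int(\rho-1)_+\,e^{-z\eps}\,d\nu\ge c\,(\rho_0-1)\,e^{-1}.
\]
Together with (\ref{neg}), this proves (ii).

As for (i), the encounters with $\rho=0$ make a non-positive contribution to
(\ref{rate}). So do those in $\mathcal{L}$, by Proposition \ref{prop-soft} with
$\kappa=1$. The only others are exchanges between stars of different masses. For
equal masses there are none of these, and the inequality is strict because
$\nu(\rho>1)>0$ by Proposition \ref{prop-hard}.
\qed

\section{Long-time evolution and discussion}
\label{sec-disc}

In the usual kinetic model of a binary population \cite{he}, successive encounters
are independent, and all variables other than $x$ are taken to be thermalized
between them. Let the masses be equal, and set $n=\theta=1$. The binding energy is
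then a Markov process $X_t$ that jumps from $x$ to $\rho x$ at the rate
$e^{-x\eps}d\nu$. Distant encounters make the total rate infinite, so we define
the process by the equation
\[
  dX_t=\int X_{t-}\,(\rho-1)\,1_{\{\zeta\le\exp(-\eps X_{t-})\}}\,d\mathcal{N},
\]
where $\mathcal{N}$ is a Poisson measure of intensity
$dt\otimes\nu\otimes d\zeta$ and $\zeta\in[0,1]$. By (\ref{int}), the coefficient
is locally Lipschitz as a map from $(0,\infty)$ to $L^1(\nu\otimes d\zeta)$. So
the solution exists and is unique until it leaves the compact subsets of
$(0,\infty)$ \cite{gr}.

\begin{proposition}\label{prop-time}
There are $z_1,C$ with the following property. Let $X_0=x>z_1$, and let $T$ be the
first time at which $X_t\le z_1$. Then $\mathbb{P}(T<\infty)\le z_1/x$, and
$X_t\to\infty$ almost surely on $\{T=\infty\}$. Moreover, for all $t\ge0$ and
$K\ge1$,
\[
  \mathbb{P}\left(T>t,\ \frac{X_t}{x+t}\notin[K^{-1},K]\right)\le\frac CK .
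\]
\end{proposition}

\proof Take $z_1\ge2$. By (\ref{int}), the expected total variation of $X$ on
$[0,t\wedge T]$ is at most $Ct$. So there is no explosion before $T$, and
$\mathbb{E}X_{t\wedge T}\le x+Ct$.

Let $f(y):=\min\{1/y,1/z_1\}$. For $y>z_1$, the generator applied to $f$ is
\[
  \int\big(f(\rho y)-1/y\big)\,e^{-y\eps}\,d\nu .
\]
By Proposition \ref{prop-hard}, the encounters with $\rho>1$ contribute at most
$-cy^{-2}$. If $\rho<1$ and $\eps\le1/2$, then $\rho>1/2$ by (\ref{one}), so
$f(\rho y)-1/y\le2(1-\rho)/y$. These encounters contribute $o(y^{-2})$, by
(\ref{neg}). If $\rho<1$ and $\eps>1/2$, we use $f(\rho y)-1/y\le2(1-\rho)$ and
Corollary \ref{cor-int}, and get a contribution of at most $Ce^{-y/2}$. None of
these bounds depends on $z_1$. So, for $z_1$ large, the generator is at most
$-cy^{-2}$ for all $y>z_1$.

Thus $f(X_{t\wedge T})$ is a bounded supermartingale, which gives the bound on
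$\mathbb{P}(T<\infty)$. Put $m(t):=\mathbb{E}[X_t^{-1};T>t]$. By Dynkin's formula
and the Cauchy--Schwarz inequality,
$m(t_2)\le m(t_1)-c\int_{t_1}^{t_2}m^2\,dt$ for $t_1<t_2$. Hence
$m(t)\le1/(x+ct)$. It follows that the almost sure limit of the supermartingale
vanishes on $\{T=\infty\}$. The last assertion is Markov's inequality, applied to
$X_t$ and to $1/X_t$.
\qed

We end with the limitations of our results. For equal masses, $\A$ is real
analytic, because $\A(z)/z$ is a Laplace transform. By Theorem \ref{thm} it has at
least one zero and only finitely many, all in $(1/2,z_0)$. We do not prove that
this watershed between softening and hardening is unique, and our $z_0$ is not
explicit. We also obtain only the sign of the softening rate, not its size.

Nor do we prove that $\A(z)$ has a limit as $z\to\infty$. This seems to require an
analogue of (F2) within the set of orbits with parabolic-elliptic past. That set
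is null, so (F2) says nothing about it.

If $m_1=m_2\ne m_3$, the only missing ingredient for Theorem \ref{thm}(ii) is the
orbit in (P). Without it, Corollary \ref{cor-int} still gives
$0\le\liminf\A\le\limsup\A<\infty$ as $z\to\infty$.

Finally, our three bodies are isolated. In a real cluster the tidal field cuts off
the longest excursions of a resonant encounter, and this is expected to lower the
hardening rate \cite{gp2}.

\appendix

\section{The isosceles problem}

Here we prove (P) for $m_1=m_2=m_3=1$. We use McGehee's variables \cite{mg74},
which Devaney \cite{de} applied to the isosceles problem, and a connectedness
argument of the kind used by Sitnikov and Alekseev \cite{al}.

Consider the invariant subsystem in which $r$ is horizontal and $R=(0,0,Z)$ is
vertical. There $\ell$ is constant, and
\begin{equation}\label{iso}
  H=\frac{|\dot r|^2}4+\frac{\dot Z^2}3-\frac1{|r|}-\frac2{\sqrt{|r|^2/4+Z^2}},
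  \qquad \ddot Z=-\frac{3Z}{(|r|^2/4+Z^2)^{3/2}} .
\end{equation}
Assume at first that $H=0$ and $\ell=0$. Define $\varrho>0$ and
$\varphi\in[-\pi/2,\pi/2]$ by $|r|/\sqrt2=\varrho\cos\varphi$ and
$\sqrt{2/3}\,Z=\varrho\sin\varphi$. Put $v:=\varrho^{1/2}\dot\varrho$ and
$u:=\varrho^{3/2}\dot\varphi$. In the time $\tau$ given by
$dt=\varrho^{3/2}d\tau$,
\begin{equation}\label{mcg}
  \frac{d\varphi}{d\tau}=u,\qquad \frac{dv}{d\tau}=\frac{u^2}2,\qquad
  \frac{du}{d\tau}=\frac{V'(\varphi)-uv}2,\qquad u^2+v^2=V(\varphi),
\end{equation}
where
\[
  V(\varphi):=\frac{\sqrt2}{\cos\varphi}+\frac{4\sqrt2}{\sqrt{1+2\sin^2\varphi}} .
\]
At the binary collision $\varphi=\pi/2$, the angle is reflected and $v$ is
continuous. The even function $V$ decreases on $[0,\pi/4]$ from $5\sqrt2<7.08$ to
$6$, and increases on $[\pi/4,\pi/2)$. Its critical points $0$ and $\pm\pi/4$ are
the central configurations. By (\ref{mcg}), $v$ is non-decreasing, $u$ cannot
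vanish while $|v|<\sqrt6$, and
\begin{equation}\label{dv}
  dv=\tfrac12\sqrt{V-v^2}\;|d\varphi| .
\end{equation}

\begin{lemma}\label{lem-iso}
Start with $\varphi=0$, $u>0$ and $v=v_0$.
\begin{itemize}
\item[(a)] If $0\le v_0\le3/2$, then $Z>0$ for all $t>0$, and the future is
hyperbolic-elliptic in channel 3.
\item[(b)] If $v_0=-3/2$, the solution crosses $Z=0$ again, transversally.
\end{itemize}
\end{lemma}

\proof Write $\beta:=\pi/2-\varphi$.

(a) By (\ref{dv}), while $\varphi$ goes from $0$ to $\pi/4$ we have
\[
  v\le\tfrac32+\tfrac\pi8\sqrt{7.08-\tfrac94}<2.37<\sqrt6 .
\]
So the solution enters the region $\varphi>\pi/4$. We claim that $v$ reaches
$\sqrt6$ inside this region. While $v<\sqrt6$, put $v=\sqrt6\sin\chi$. Then
$d\chi\ge|d\varphi|/2$, because $V\ge6$. Suppose that the claim fails. When
$\beta$ first equals $1/5$, we have
\[
  v\ge\sqrt6\,\sin\big(\tfrac\pi4-\tfrac1{10}\big)>1.55 .
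\]
For $\beta\le1/5$, we have $V-6\ge\sqrt2/\beta+4\sqrt{2/3}-6\ge0.86/\beta$. So, on
the way to the collision and back to $\beta=1/5$, $v$ gains at least
\[
  \int_0^{1/5}\sqrt{0.86/\beta}\;d\beta>0.82 .
\]
At that point $v>2.37$, whence $\chi>1.31$. On the way back to $\varphi=\pi/4$,
$\chi$ gains a further $(\pi/4-1/5)/2>0.29$. This is impossible, since
$1.60>\pi/2$, and the claim is proved.

When $v$ reaches $\sqrt6$ we have $V>6$, so $u\ne0$ and $v$ goes on to exceed
$\sqrt6$. Since $V\ge v^2$, from then on $\varphi$ stays above $\pi/4$ and away
from it. There is no triple collision, because $v>0$. By (F3) the future is
hyperbolic-elliptic, and by symmetry the escaping body is the third.

(b) For $0<\beta\le\pi/4$ we have $V\le\pi/2\beta+4$. By the Cauchy--Schwarz
inequality,
\[
  \left(\int_0^{\pi/4}\sqrt V\,d\beta\right)^2\le
  \int_0^{\pi/4}\frac{d\beta}{\sqrt\beta}\,
  \int_0^{\pi/4}\Big(\frac{\pi}{2\beta}+4\Big)\sqrt\beta\,d\beta=\frac{5\pi^2}6 .
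\]
So, while $\varphi$ goes from $0$ to $\pi/2$ and back to $\pi/4$,
\[
  -\tfrac32\le v\le-\tfrac32+\tfrac\pi8\sqrt{7.08}+\pi\sqrt{5/6}<2.42<\sqrt6 .
\]
The solution therefore completes this path and enters $0<\varphi<\pi/4$ with
$u<0$. There $V'<0$, so $u$ stays negative by (\ref{mcg}). If $\varphi$ did not
cross $0$, it would tend monotonically to a rest point with $\varphi=u=0$ and
$v^2=5\sqrt2$. The linearized equation at that point is
$\varphi''+(v/2)\varphi'+(7/\sqrt2)\varphi=0$. Its characteristic roots are not
real, so a monotone approach is impossible. The crossing is transversal because
$\{Z=\dot Z=0\}$ is invariant.
\qed

\begin{proposition}
Property (P) holds for three equal masses.
\end{proposition}

\proof Consider the arc of initial conditions with $\varrho=1$, $\varphi=0$, $u>0$
and $v_0\in[0,3/2]$. Reversing time and the sign of $Z$ replaces $v_0$ by $-v_0$.
So Lemma \ref{lem-iso} gives three facts:
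\begin{itemize}
\item every point of the arc has a hyperbolic-elliptic future;
\item for $v_0=0$, the past is hyperbolic-elliptic and $Z<0$ for all $t<0$;
\item for $v_0=3/2$, the solution crosses $Z=0$ at some negative time.
\end{itemize}
By (F1) and Corollary \ref{cor-esc}, these are open conditions on isosceles
initial data with $Z=0$ and $\dot Z>0$. Add to $\dot r$ a horizontal vector of
length $\eta$ orthogonal to $r$, and multiply $\dot Z$ by $1-\eta$. For small
$\eta>0$ the three facts persist, and now $\ell\ne0$ and $H<0$ along the whole
arc. By (\ref{iso}), $|r|\le5/|H|$, and there are no collisions.

The second and third conditions define disjoint, non-empty, open subsets of the
arc. So some point of the arc satisfies neither. Its solution has $Z<0$ for all
$t<0$, and its past is not hyperbolic-elliptic. By (\ref{iso}), $|Z|$ is concave
on $(-\infty,0)$. Being positive, it increases as $t\to-\infty$. It cannot stay
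bounded, for then $\ddot Z$ would be bounded away from zero. By concavity
$\dot Z$ has a limit, which must be zero. So the past is parabolic-elliptic, with
constant $\ell\ne0$, while the future is hyperbolic-elliptic.
\qed

\end{document}
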